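\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Strong Banach (T) for $\SL(3,\R)$: a short proof]{A short proof of Strong Banach property (T) for $\SL(3,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of de la Salle's theorem that $\SL(3,\R)$ has Strong Banach property (T) with respect to the class $\cE_4$. The proof works for every Banach space of nontrivial type, so it also recovers a recent theorem of Yao.

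The argument needs no harmonic analysis on $\SO(3)$ and no exploration of the Weyl chamber. It rests on an elementary estimate for representations of $\R$, and on the observation that the directions in which the derivatives of matrix coefficients decay form a Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group has Kazhdan's property (T) when, in all its unitary representations at once, the projection on the invariant vectors is a norm limit of averaging operators. Versions of this property for Banach spaces were introduced by Bader, Furman, Gelander and Monod \cite{BFGM} and by Lafforgue \cite{Laf08,Laf09}. This note is about Lafforgue's version, for the group $G=\SL(3,\R)$.

\subsection{Strong property (T)}
We follow \cite[Definition 1.1]{dlS}. By a length function we mean a subadditive function $\ell\colon G\to\R_+$, bounded on compact sets, with $\ell(g^{-1})=\ell(g)$.

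\begin{dfn}
Let $\cE$ be a class of Banach spaces. The group $G$ has \emph{Strong Banach property (T) with respect to $\cE$} if each length function $\ell$ admits compactly supported symmetric Borel measures $m_n$ with the following property. Each $X\in\cE$ admits $t>0$ such that, whenever $\pi$ is a strongly continuous representation of $G$ on $X$ with $\sup_g e^{-t\ell(g)}\|\pi(g)\|<\infty$, the operators $\pi(m_n)$ converge in norm to a projection onto the space $X^G$ of invariant vectors.
\end{dfn}

Lafforgue established this property for Hilbert spaces \cite{Laf08}. Over non-Archimedean local fields he obtained it for all spaces of nontrivial type \cite{Laf09}. In the real case de la Salle reached a class $\cE_4$, whose definition is recalled in \S\ref{sub:type}.

\begin{thm}[{\cite[Theorem 1.2]{dlS}}]\label{thm:E4}
The group $\SL(3,\R)$ has Strong Banach property (T) with respect to $\cE_4$.
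\end{thm}

The spaces in $\cE_4$ have nontrivial type, and Yao \cite{Yao} has recently shown that nontrivial type is enough. We prove the result in this generality and in the following uniform form, where $\|g\|$ is the operator norm on Euclidean $\R^3$ and $T_p(X)$ is the type $p$ constant of $X$.

\begin{thm}\label{thm:main}
There are compactly supported symmetric probability measures $m_n$ on $G$ with the following property. Given $p\in(1,2]$ and $T\geq1$, there is $t>0$ such that, if $T_p(X)\leq T$ and $\pi$ is a strongly continuous representation of $G$ on $X$ satisfying
\begin{equation}\label{eq:growth}
\|\pi(g)\|\leq L\|g\|^t\qquad(g\in G)
\end{equation}
for some $L$, then there is a projection $P$ onto $X^G$ with
\[\|\pi(m_n)-P\|\leq Ce^{-tn}\qquad (n\geq 0).\]
The constant $C$ depends only on $p$, $T$ and $L$.
\end{thm}

Theorem \ref{thm:E4} follows by the routine remarks of \S\ref{section:prelim}. So the statements are known, and our contribution is the proof.

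\subsection{The method}
The proof in \cite{dlS}, modelled on \cite{Laf08}, has three parts. The first is a H\"older estimate for $X$-valued circular means on the sphere, obtained from Schatten norm bounds and a theorem of K\"onig, Retherford and Tomczak-Jaegermann. The second is a zigzag through the Weyl chamber, which shows that $\SO(3)$-biinvariant averages converge. The third and longest treats the other $\SO(3)$-types, in order to show that the limit has invariant range. The last two parts are reorganized in \cite{dlS19}, with the same ingredients. Yao quotes these two parts. He extends the first by means of Bourgain's Hausdorff--Young theorem \cite{Bou}, a fast Fourier factorization, and a reduction of integral operators with rotational curvature to a flat model.

We use none of these results. Let $a_r=\diag(r,1,r^{-1})$. We prove a single inequality: for $f,f_1\in C_c^\infty(G)$,
\[\int_G f=0\quad\Longrightarrow\quad\|\pi(f)\pi(a_r)\pi(f_1)\|=O(r^{-t})\quad(r\to\infty).\]
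It gives the convergence and the invariance of the limit at the same time. A function with zero integral is a sum of derivatives $Df$ with $D\in\mathfrak{sl}(3,\R)$, and the $D$ for which all the functions $Df$ satisfy the inequality form a Lie algebra. So it is enough to treat the four matrix units $E_{12},E_{23},E_{21},E_{32}$. The first two are contracted under conjugation by $a_r^{-1}$, which settles their case. Each of the other two spans the centre of a Heisenberg algebra, and there we use the following estimate. It is the only place where the geometry of the space matters.

\begin{thm}\label{thm:fourier}
Given $p\in(1,2]$ and $T\geq 1$, there is $\alpha\in(0,1)$ with the following property. Let $\tau$ be a strongly continuous isometric representation of $\R$ on a Banach space $W$ with $T_p(W)\leq T$, and let $\psi\in C_c^\infty(\R)$ have zero integral. For every measurable map $F$ from $[0,1]$ to the unit ball of $W$ and every $R>0$,
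\[\frac1R\int_0^R\Big\|\int_0^1\tau(xy)\tau(\psi)F(x)\,dx\Big\|\,dy\leq CR^{-\alpha},\]
where $C$ depends only on $p$, $T$ and $\psi$.
\end{thm}

Several ideas come from earlier work. Averaging over the Heisenberg subgroups of $\SL(3)$ is the method of Oppenheim \cite{Opp} and of de Laat and de la Salle \cite{dLdlS}, who treat isometric actions on uniformly convex spaces. Theorem \ref{thm:fourier} is a variant of Yao's estimate for the flat model \cite[\S3]{Yao}, and like him we first localize to a short interval of frequencies. Gaining a constant factor at each scale is the principle of Lafforgue's fast Fourier transform argument \cite{Laf09}, and the use of independent frequencies to imitate random signs goes back to Bourgain \cite{Bou}. Here these two ideas merge into one direct induction, which replaces both the factorization and Bourgain's theorem. The treatment of $E_{12}$ and $E_{23}$ is Mautner's argument \cite{Mau}, and Lemma \ref{lem:heis} is a transference in the sense of \cite{CW}.

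The H\"older estimate on the sphere and the decay of $\SO(3)$-finite coefficients \cite[Theorems 1.6 and 1.5]{dlS} are bypassed, and we do not reprove them.

\subsection{Organization of the paper}
In \S\ref{section:prelim} we fix notation and reduce Theorem \ref{thm:E4} to Theorem \ref{thm:main}. Theorem \ref{thm:fourier} is proved in \S\ref{section:fourier} and Theorem \ref{thm:main} in \S\ref{section:group}.

\section{Notation and Preliminaries}\label{section:prelim}

Banach spaces are complex, representations are strongly continuous, and measurability and integrals are in the sense of Bochner. For a bounded interval $J$, the space $L^p(J;X)$ is taken with respect to the \emph{normalized} Lebesgue measure.

\subsection{Rademacher type and the class $\cE_4$}\label{sub:type}
For $p\in[1,2]$, let $T_p(X)$ be the least $T\in[0,\infty]$ such that
\[\Big(\mathbb E_\sigma\Big\|\sum_{j=1}^k\sigma_jx_j\Big\|^p\Big)^{1/p}\leq T\Big(\sum_{j=1}^k\|x_j\|^p\Big)^{1/p}\]
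for all $k$ and all $x_1,\dots,x_k\in X$, where $\sigma$ is uniform in $\{-1,1\}^k$. The space has type $p$ if $T_p(X)<\infty$, and nontrivial type if this holds for some $p>1$. Gaussian variables or other moments lead to the same notion \cite{Maurey}. By Fubini's theorem, $T_p(L^p(\Omega;X))\leq T_p(X)$ for every measure space $\Omega$.

The class $\cE_4$ is generated by the spaces having a type $p$ and a cotype $q\geq2$ with $1/p-1/q<1/4$, under four operations. These are passing from $X$ to a subspace, a quotient, an ultrapower, or a complex interpolation space $[X_0,X_1]_\theta$ with $0<\theta<1$, $X_0$ arbitrary and $X_1$ isomorphic to $X$.

\emph{Every space in $\cE_4$ has nontrivial type.} Indeed, the generators have type $p>4/3$, and the first three operations preserve type $p$. For the fourth, the map $(x_j)\mapsto\sum_j\sigma_jx_j$ is bounded, uniformly in $k$, from $\ell^1_k(X_0)$ to $L^1(X_0)$ and from $\ell^p_k(X_1)$ to $L^p(X_1)$. By interpolation of vector-valued $L^p$ spaces \cite[Theorem 5.1.2]{BL}, $[X_0,X_1]_\theta$ has type $p_\theta$, where $1/p_\theta=1-\theta+\theta/p<1$.

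\subsection{Length functions}
Let $\ell$ be a length function on $G$ and $c=1+\sup_{\|g\|\leq e}\ell(g)$. By the polar decomposition, every $g\in G$ is a product of a rotation and at most $1+\log\|g\|$ positive matrices in $G$ of norm at most $e$. Hence $\ell(g)\leq c(2+\log\|g\|)$, and the condition $\sup_ge^{-t\ell(g)/c}\|\pi(g)\|<\infty$ implies \eqref{eq:growth} for some $L$. Together with \S\ref{sub:type}, this shows that Theorem \ref{thm:main} implies Theorem \ref{thm:E4}.

\subsection{Representations}
We write $\pi(m)\xi=\int\pi(g)\xi\,dm(g)$ for a measure $m$, and identify a function $f$ with the measure $f\,dg$, where $dg$ is a Haar measure. The same notation is used for representations of $\R$. Functions on $G$ are real-valued. Since $G$ is unimodular,
\[\pi(h)\pi(f)=\pi(f(h^{-1}\,\cdot))\quad\text{and}\quad\pi(f)\pi(h)=\pi(f(\cdot\,h^{-1}))\qquad(h\in G).\]
An element $D$ of $\mathfrak g=\mathfrak{sl}(3,\R)$ acts on $C_c^\infty(G)$ as the left-invariant vector field $Df(g)=\frac{d}{ds}f(ge^{sD})|_{s=0}$.

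\section{Proof of Theorem \ref{thm:fourier}}\label{section:fourier}

We first treat representations that are close to the character $s\mapsto e^{is}$, and then decompose an arbitrary representation into pieces of this kind.

\subsection{Representations close to a character}
Given a representation $\tau$ of $\R$ on $W$, a bounded interval $I$ and a bounded measurable map $F\colon I\to W$, put
\[\cF_IF(y)=\frac1{|I|}\int_I\tau(xy)F(x)\,dx\qquad(y\in\R).\]

\begin{lemma}\label{lem:character}
There are $\eta,\alpha\in(0,1)$ and $S\geq1$, depending only on $p$ and $T$, with the following property. Let $T_p(W)\leq T$ and let $\tau$ be an isometric representation of $\R$ on $W$ such that
\begin{equation}\label{eq:close}
\|\tau(s)-e^{is}\|\leq\eta|s|\qquad(s\in\R).
\end{equation}
Then for all bounded intervals $I,J$ and every measurable map $F$ from $I$ to the unit ball of $W$,
\[\|\cF_IF\|_{L^p(J;W)}\leq S^\alpha(|I||J|)^{-\alpha}.\]
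\end{lemma}

\begin{proof}
Choose $k$ with $Tk^{1/p-1}\leq1/16$, and $x_1,\dots,x_k\in(0,1/2)$ linearly independent over $\Q$. By Kronecker's theorem \cite[Theorem 444]{HW}, the curve $(e^{ix_js})_{j\leq k}$, $s\geq0$, is dense in the torus. So for each $\sigma\in\{-1,1\}^k$ there is $s_\sigma\geq0$ with $|e^{ix_js_\sigma}-\sigma_j|\leq1/48$ for all $j$. Let $S\geq1$ be an upper bound for the $s_\sigma$. Put $\eta=1/(48S)$ and $I_j=[x_j,x_j+\eta]\subset[0,1]$. Then \eqref{eq:close} gives
\begin{equation}\label{eq:signs}
\|\tau(xs_\sigma)-\sigma_j\|\leq1/16\qquad(x\in I_j).
\end{equation}

Consider the supremum of $\|\cF_IF\|_{L^p(J;W)}$ over all $F$ as in the statement. Translating $I$ by $x_0$ multiplies $\cF_IF(y)$ by the isometry $\tau(x_0y)$. Translating $J$ by $y_0$ amounts to replacing $F(x)$ by $\tau(xy_0)F(x)$. Replacing $(I,J)$ by $(cI,c^{-1}J)$ is a change of variables. The supremum is therefore a function $\Phi(|I||J|)$ of the product of the lengths, and $\Phi\leq1$. We claim that
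\begin{equation}\label{eq:recursion}
\Phi(R)\leq\tfrac12\Phi(2\eta R)\qquad(R\geq S).
\end{equation}
This proves the lemma with $\alpha$ defined by $(2\eta)^\alpha=1/2$. Indeed, $R^\alpha\Phi(R)$ does not decrease when $R\geq S$ is replaced by $2\eta R$, and it is at most $S^\alpha$ when $R\leq S$.

To prove \eqref{eq:recursion}, take $F$ on $[0,1]$ and extend it by zero. By Fubini's theorem,
\begin{equation}\label{eq:split}
\cF_{[0,1]}F(y)=\int_{-1}^1\tau(uy)\,\frac1k\sum_{j=1}^kv_{u,j}(y)\,du,\quad\text{where }v_{u,j}=\cF_{I_j}\big(F(u+\cdot)\big).
\end{equation}
Fix $u$, drop it from the notation, and let $V=L^p([-R,R];W)$. The function $v_j(\cdot+s_\sigma)-\sigma_jv_j$ is the image under $\cF_{I_j}$ of $x\mapsto(\tau(xs_\sigma)-\sigma_j)F(u+x)$. So the definition of $\Phi$ and \eqref{eq:signs} give
\[\|v_j\|_V\leq\Phi(2\eta R),\qquad\|v_j(\cdot+s_\sigma)-\sigma_jv_j\|_V\leq\tfrac1{16}\Phi(2\eta R).\]
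Since $[0,R]\subset[-R,R]+s_\sigma$, we get for every $\sigma$
\[\Big\|\frac1k\sum_jv_j\Big\|_{L^p([0,R];W)}\leq2\Big\|\frac1k\sum_jv_j(\cdot+s_\sigma)\Big\|_V\leq2\Big\|\frac1k\sum_j\sigma_jv_j\Big\|_V+\frac18\Phi(2\eta R).\]
Now average over $\sigma$. As $T_p(V)\leq T$, the right-hand side has mean at most
\[\big(2Tk^{1/p-1}+\tfrac18\big)\Phi(2\eta R)\leq\tfrac14\Phi(2\eta R).\]
Integrating over $u\in[-1,1]$ in \eqref{eq:split} gives \eqref{eq:recursion}.
\end{proof}

\subsection{Arbitrary representations}
We use two classical devices, Bernstein's inequality and Calder\'on's reproducing formula, and include their short proofs. Write $\widehat\varphi(\omega)=\int\varphi(s)e^{i\omega s}\,ds$.

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $\eta,\alpha,S$ be given by Lemma \ref{lem:character}. Take a Schwartz function $\kappa$ with $\widehat\kappa=1$ near $0$. Replacing it by $c\kappa(c\,\cdot)$ for a small $c>0$, we may assume that $\|\kappa'\|_1\leq\eta$. Then $\varphi(u)=e^{-iu}\kappa(u)$ satisfies $\widehat\varphi=1$ near $1$, and
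\begin{equation}\label{eq:bernstein}
\|\varphi(\cdot-s)-e^{is}\varphi\|_1=\|\kappa(\cdot-s)-\kappa\|_1\leq\eta|s|.
\end{equation}
Choose a Schwartz function $b$ such that $\widehat b$ is supported in a compact subset of $(0,\infty)$ on which $\widehat\varphi=1$, and $\int_0^\infty\widehat b(\omega)\,d\omega/\omega=1$. In particular $\varphi*b=b$ and $\int b=0$.

For real $\lambda\neq0$, put $\tau_\lambda(s)=\tau(s/\lambda)$ and $b_\lambda(s)=|\lambda|b(\lambda s)$. The closed invariant subspace $W_\lambda=\ker(\tau_\lambda(\varphi)-1)$ contains the range of $\tau_\lambda(b)=\tau(b_\lambda)$. By \eqref{eq:bernstein}, the restriction of $\tau_\lambda$ to $W_\lambda$ satisfies \eqref{eq:close}. Since $\tau(xy)=\tau_\lambda(x\cdot\lambda y)$, Lemma \ref{lem:character} with $I=[0,1]$ and $J=\lambda[0,R]$ gives
\begin{equation}\label{eq:piece}
\frac1R\int_0^R\Big\|\int_0^1\tau(xy)\tau(b_\lambda*\psi)F(x)\,dx\Big\|\,dy\leq S^\alpha(|\lambda|R)^{-\alpha}\|b_\lambda*\psi\|_1.
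\end{equation}

For Schwartz functions $u,v$ with $\int u=0$ we have $\|u*v\|_1\leq\|v'\|_1\int|s\,u(s)|\,ds$. Applying this to $(\psi,b_\lambda)$ and to $(b_\lambda,\psi)$, we get
\[\|b_\lambda*\psi\|_1\leq C\min(|\lambda|,|\lambda|^{-1}),\]
with $C$ depending only on $b$ and $\psi$. So the integral $\int_\R b_\lambda*\psi\,d\lambda/|\lambda|$ converges in $L^1(\R)$. It equals $\psi$, because $\int_\R\widehat b(\omega/\lambda)\,d\lambda/|\lambda|=1$ for $\omega\neq0$. The theorem follows by integrating \eqref{eq:piece} against $d\lambda/|\lambda|$; the integral is finite because $0<\alpha<1$.
\end{proof}

\section{Rigidity of $\SL(3,\R)$}\label{section:group}

In this section $\alpha$ is given by Theorem \ref{thm:fourier}, $t=\alpha/14$, and $\pi$ is a representation satisfying \eqref{eq:growth} on a space $X$ with $T_p(X)\leq T$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $p,T,L$ and the test functions involved.

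\subsection{Statements}
Recall that $a_r=\diag(r,1,r^{-1})$.

\begin{prop}\label{prop:decay}
If $f,f_1\in C_c^\infty(G)$ and $\int f=0$, then
\[\|\pi(f)\pi(a_r)\pi(f_1)\|\lesssim r^{-t}\qquad(r\geq1).\]
\end{prop}

We deduce the main theorem before proving the proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a nonnegative $f_0\in C_c^\infty(G)$ with integral $1$ and $f_0(g^{-1})=f_0(g)$. Let
\[m_n=f_0*\delta_{a_{e^n}w}*f_0,\qquad w=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}\in G.\]
This probability measure is symmetric, because $(a_rw)^2=1$. With $f_1=\delta_w*f_0$ and $g\in G$, we have
\begin{align*}
\pi(m_{n+1})-\pi(m_n)&=\pi(f_0*\delta_{a_e}-f_0)\,\pi(a_{e^n})\,\pi(f_1),\\
\pi(g)\pi(m_n)-\pi(m_n)&=\pi(\delta_g*f_0-f_0)\,\pi(a_{e^n})\,\pi(f_1).
\end{align*}
Proposition \ref{prop:decay} applies to both right-hand sides. By the first line, $\pi(m_n)$ has a limit $P$ with $\|\pi(m_n)-P\|\lesssim e^{-tn}$. By the second, $\pi(g)P=P$, so $P$ takes values in $X^G$. Finally $P$ is the identity on $X^G$, as each $\pi(m_n)$ is.
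\end{proof}

\subsection{Analysis on two Heisenberg subgroups}
Let $A=E_{31}$, let $B$ be either $E_{12}$ or $E_{23}$, and let $Z=[A,B]$. Thus $Z=E_{32}$ or $Z=-E_{21}$ respectively, and in both cases $Z$ commutes with $A$ and $B$. For $0<\delta\leq1$, the map
\[h_\delta(x,z)=e^{\delta(xA+zZ)}=1+\delta(xA+zZ)\]
is a homomorphism from $\R^2$ to $G$, and
\begin{equation}\label{eq:commutation}
h_\delta(x,z)\,e^{yB}=e^{yB}\,h_\delta(x,z+xy).
\end{equation}
Fix $\psi\in C_c^\infty(\R)$, supported in $[-1,1]$, with $\int\psi=0$ and $\int z\psi(z)\,dz=-1$. Put
\[H_\delta=\int_0^1\!\int_\R\psi(z)\,\pi(h_\delta(x,z))\,dz\,dx,\qquad M_R=\frac1R\int_0^R\pi(e^{yB})\,dy.\]

\begin{lemma}\label{lem:heis}
For $0<\delta\leq1\leq R$, we have $\|H_\delta M_R\|\lesssim R^{3t-\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, the operators $\pi(e^{yB})$ and $\pi(h_\delta(x,u))$ have norm at most $N=L(5R)^t$ when $|x|\leq1$ and $|y|,|u|\leq3R$. Let $\tau$ be the representation $(\tau(s)v)(u)=v(u+s)$ on $W=L^p(\R,du/R;X)$. It is isometric, and $T_p(W)\leq T$. Given a unit vector $\xi\in X$, define $F\colon[0,1]\to W$ and $v\colon[0,R]\to W$ by
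\[F(x)(u)=1_{[-R,3R]}(u)\,\pi(h_\delta(x,u))\xi,\qquad v(y)=\int_0^1\tau(xy)\tau(\psi)F(x)\,dx.\]
Then $\|F(x)\|_W\leq4N$. If $u,y\in[0,R]$, $x\in[0,1]$ and $|z|\leq1$, then $u+z+xy$ lies in $[-R,3R]$. So for $y\in[0,R]$ and almost every $u\in[0,R]$, \eqref{eq:commutation} gives
\[v(y)(u)=\int_0^1\!\int_\R\psi(z)\,\pi(h_\delta(x,u+z+xy))\xi\,dz\,dx=\pi\big(h_\delta(0,u)e^{-yB}\big)H_\delta\,\pi(e^{yB})\xi.\]
As $[0,R]$ has mass $1$ for $du/R$, it follows that $\|H_\delta\pi(e^{yB})\xi\|\leq N^2\|v(y)\|_W$. Averaging over $y\in[0,R]$ and applying Theorem \ref{thm:fourier}, we obtain $\|H_\delta M_R\xi\|\lesssim N^3R^{-\alpha}$.
\end{proof}

\subsection{First step: four directions}
Fix $f_1\in C_c^\infty(G)$ and put $Q_r=\pi(a_r)\pi(f_1)$ for $r\geq1$, so that $\|Q_r\|\lesssim r^t$. Let
\[\mathfrak h=\{D\in\mathfrak g:\ \|\pi(Df)Q_r\|\lesssim r^{-t}\text{ for every }f\in C_c^\infty(G)\}.\]

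\begin{lemma}\label{lem:four}
For both choices of $B$, the elements $B$ and $Z$ belong to $\mathfrak h$.
\end{lemma}

\begin{proof}
We have $e^{yB}a_r=a_re^{(y/r)B}$. Since $f_1$ is smooth and compactly supported, $\|\pi(e^{sB})\pi(f_1)-\pi(f_1)\|\lesssim|s|$ for $|s|\leq1$. Therefore
\begin{equation}\label{eq:mautner}
\|\pi(e^{yB})Q_r-Q_r\|\lesssim|y|\,r^{t-1}\qquad(|y|\leq r).
\end{equation}
Let $f\in C_c^\infty(G)$. Multiplying on the left by $\pi(f)$, dividing by $|y|$ and letting $y\to0$, we get $\|\pi(Bf)Q_r\|\lesssim r^{t-1}\leq r^{-t}$. So $B\in\mathfrak h$.

For $Z$ we start from Taylor's formula
\[f(gh_\delta(x,z)^{-1})=f(g)-\delta x\,Af(g)-\delta z\,Zf(g)+O(\delta^2).\]
For $|x|,|z|,\delta\leq1$, the remainder is uniform and vanishes for $g$ outside a fixed compact set. Integrating against $\psi(z)\,dz\,dx$ shows that $U_\delta=\delta^{-1}\pi(f)H_\delta$ satisfies $\|\pi(Zf)-U_\delta\|\lesssim\delta$. In particular $\|U_\delta\|\lesssim1$. For $1\leq R\leq r$, write
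\[\pi(Zf)Q_r=(\pi(Zf)-U_\delta)Q_r+U_\delta(Q_r-M_RQ_r)+U_\delta M_RQ_r.\]
We bound the second term by \eqref{eq:mautner} and the third by Lemma \ref{lem:heis}:
\[\|\pi(Zf)Q_r\|\lesssim r^t\big(\delta+R/r+\delta^{-1}R^{3t-\alpha}\big).\]
For $R=r^{1/2}$ and $\delta=r^{-\alpha/4}$, the right-hand side is at most $3r^{5t/2-\alpha/4}=3r^{-t}$. So $Z\in\mathfrak h$.
\end{proof}

\subsection{Second step: all functions with zero integral}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
The set $\mathfrak h$ is a vector space. It is a Lie subalgebra, because
\[[D,D']f=D(D'f)-D'(Df)\]
and $Df$, $D'f$ are again in $C_c^\infty(G)$. By Lemma \ref{lem:four} it contains $E_{12},E_{21},E_{23},E_{32}$, which generate $\mathfrak g$. Hence $\mathfrak h=\mathfrak g$.

On a connected oriented manifold, a compactly supported form of top degree with zero integral has a compactly supported primitive \cite[Corollary 5.8]{BT}. So if $\int f=0$, then $f$ is the divergence, with respect to Haar measure, of a smooth compactly supported vector field. Write this field as $\sum_{i=1}^8\phi_iD_i$, where $(D_i)$ is a basis of $\mathfrak g$ and $\phi_i\in C_c^\infty(G)$. Each $D_i$ has zero divergence, since its flow consists of right translations. Thus $f=\sum_iD_i\phi_i$, and $\|\pi(f)Q_r\|\lesssim r^{-t}$ because every $D_i$ belongs to $\mathfrak h$.
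\end{proof}

\end{document}
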